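\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Include}{\textsc{Include}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem*{theoremS}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fully-dynamic Implicit Five-Colouring of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An implicit dynamic colouring algorithm answers queries for the colours of vertices while edges are inserted and deleted. The answers given between two updates must agree with a single proper colouring. Christiansen and Rotenberg coloured planar graphs in this model with $32$ colours in polylogarithmic time, and later work reached $O(\alpha)$ colours for arboricity $\alpha$.

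We give a deterministic algorithm that colours a fully-dynamic planar graph with \emph{five} colours. An update takes polylogarithmic worst-case time, and the first $q$ queries after any update take $O(q\log^3 n)$ time in total. Every vertex may have its own list of five colours, and in this form the number five is optimal. We also obtain the optimal three colours for planar graphs of girth at least five, and the optimal $2\alpha$ colours for arboricity $\alpha$, the latter in $\poly(\alpha)\log^3 n$ time.

The main ingredient is a precolouring extension theorem. A partial $5$-list-colouring of a planar graph extends if the coloured components are far apart and no uncoloured set brings more than $3+\eps$ new edges per vertex. We show that both conditions can be kept up by colouring only a constant number of vertices per query on average.
\end{abstract}

\section{Introduction}

Sparse graphs are easy to colour when they do not change. A graph of \emph{arboricity} $\alpha$, that is, a union of $\alpha$ forests, is coloured greedily with $2\alpha$ colours, and the clique $K_{2\alpha}$ needs that many. For planar graphs the greedy method gives six colours, and five colours have long been attainable in linear time~\cite{CNS}. Five colours suffice even if each vertex must choose from its own list~\cite{Tho94}, and then four do not~\cite{Voi93}.

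We ask whether these bounds survive when edges are inserted and deleted and only polylogarithmic time is available per operation. The colouring cannot be stored explicitly: with any constant number of colours, even forests require polynomially many recolourings per update~\cite{Barba}. Henzinger, Neumann and Wiese~\cite{HNW} therefore introduced \emph{implicit} colourings, in which the colour of a vertex is computed when it is asked for. Christiansen and Rotenberg~\cite{CR} reduced the number of colours in this model to $4\cdot2^{\alpha}$, which is $32$ for planar graphs, and they name the static four- and five-colourings as the natural benchmarks. The dependence on $\alpha$ has since become linear~\cite{CNR,GG}. However, the count in~\cite{GG} still comes to at least twelve colours on planar graphs, even with an optimal orientation and the tuning suggested there.

\paragraph{Closed sets:}
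Like the algorithms in~\cite{CNR,GG}, ours remembers the set $S$ of vertices coloured since the last update. It colours some vertices that nobody asked for, before their neighbours use up their options. Earlier work does this by bounding the number of coloured neighbours of each single vertex. With five colours there is no room for such a rule. A vertex with three coloured neighbours may already be part of an obstruction, but colouring all such vertices can run through a whole triangulation.

We bound the density of uncoloured \emph{sets} instead. A planar graph has fewer than three edges per vertex. So if we enlarge $S$ only by sets that bring noticeably more than three edges per vertex, then $S$ cannot grow much faster than the number of queries. In the other direction, work of Postle and Thomas~\cite{PT16,Pos19} shows that an obstruction to extending a colouring of a \emph{connected} set $S$ does bring noticeably more than three edges per vertex. The queried vertices are scattered, and connecting them is too expensive. We prove that each additional component of $S$ weakens the density bound by only an additive constant. It is then enough to connect those components that lie within constant distance of each other, and such pairs can be detected dynamically.

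\subsection{Results}

The graph $G=(V,E)$ is simple, has a fixed set of $n$ vertices, and starts without edges. We allow $O(n)$ time for initialisation. An \emph{epoch} is the period between two consecutive updates. An algorithm maintains an \emph{implicit colouring} if in every epoch its answers agree with some proper colouring of the whole current graph. As in~\cite{CNR,GG}, a query may write to memory. We say that the \emph{amortised query time} is $Q$ if, for every $q$, the first $q$ queries of every epoch take at most $qQ$ time in total. Thus queries are never paid for by updates or by earlier epochs.

\begin{theorem}\label{thm:planar}
Let $k\in\{3,4,5\}$. Let $G$ be a dynamic graph that is at all times planar of girth at least $8-k$, and let every vertex have a list of $k$ colours. There is a deterministic algorithm that maintains an implicit colouring of $G$ from these lists, with $\log^{O(1)}n$ worst-case update time and $O(\log^3 n)$ amortised query time. Alternatively, the update time can be made $O(\log^3 n)$ amortised.

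In particular, these bounds hold for $5$-colouring arbitrary dynamic planar graphs.
\end{theorem}

No embedding is needed. The list size is optimal in all three cases~\cite{Voi93,Voi95}, and for girth five it is optimal even for ordinary colouring, because of odd cycles. A simpler version of the algorithm attains the exact static bound in terms of arboricity.

\begin{theorem}\label{thm:arb}
Let $\alpha\ge2$ be given. For a dynamic graph whose arboricity never exceeds $\alpha$, there is a deterministic algorithm that maintains an implicit $2\alpha$-colouring with worst-case update time and amortised query time $\poly(\alpha)\log^3 n$.
\end{theorem}

Theorem~\ref{thm:planar} rests on the following static statement. For disjoint $Y,S\subseteq V$, let $m(Y\mid S)$ be the number of edges that have one end in $Y$ and the other in $Y\cup S$.

\begin{theorem}\label{thm:extend}
Let $k\in\{3,4,5\}$ and $\rho=(8-k)/(6-k)$. There are constants $\eps>0$ and $D$ with the following property. Let $G$ be planar of girth at least $8-k$, with a list of $k$ colours at each vertex. Suppose that $S\subseteq V$ satisfies $m(Y\mid S)\le(\rho+\eps)|Y|$ for all $Y\subseteq V\setminus S$, and that distinct components of $G[S]$ are at distance more than $D$ in $G$.

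Then, for every $Y\subseteq V\setminus S$, every list colouring of $G[S]$ extends to $G[S\cup Y]$. Given the edges counted by $m(Y\mid S)$, an extension can be found in $O(|Y|)$ time.
\end{theorem}

The bounds have two limitations. The query time is amortised within an epoch, so a single late query can be slow. Also, the hidden constants, including the exponent of the worst-case update time in Theorem~\ref{thm:planar}, are very large.

\paragraph{Paper outline}
Section~\ref{sec:prelim} defines closed sets and, as a warm-up, shows that their $2\alpha$-colourings extend. Section~\ref{sec:closed} maintains closed sets dynamically. Section~\ref{sec:planar} proves Theorem~\ref{thm:extend}, and Section~\ref{sec:colouring} deduces Theorems~\ref{thm:planar} and~\ref{thm:arb}.

\subsection{Related Work}

\paragraph{Dynamic colouring:}
Table~\ref{tab} lists the earlier implicit algorithms. The closest to ours is the amortised algorithm of Ghaffari and Grunau~\cite{GG}. It also grows the coloured set by a closure rule, bounds the growth by a potential, and then colours the new vertices statically. We keep this outline and replace the rule, the potential and the colouring step.

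\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
Reference & Graphs & Colours & Update time & Query time\\ \hline
\cite{HNW} & arboricity $\alpha$ & $2^{O(\alpha)}$ & $\polylog n$ am. & $O(\alpha\log n)$\\
\cite{CR} & arboricity $\alpha$ & $4\cdot2^{\alpha}$ & $\polylog n$ am. & $O(\alpha\log n)$\\
\cite{CNR} & arboricity $\alpha$ & $O(\alpha^2)$ & $\polylog n$ & $\poly(\alpha,\log n)$\\
\cite{CNR}, randomised & arboricity $\alpha$ & $O(\alpha\log\alpha)$ & $\polylog n$ & $\polylog n$\\
\cite{GG} & arboricity $\alpha$ & $O(\alpha)$ & $\polylog n$ & $O(\alpha)$ am.\\
\cite{GG}, randomised & arboricity $\alpha$ & $O(\alpha)$ & $\polylog n$ & $\polylog n$\\ \hline
New (Thm.~\ref{thm:planar}) & planar & $5$ & $\polylog n$ & $O(\log^3n)$ am.\\
New (Thm.~\ref{thm:planar}) & planar, girth $\ge5$ & $3$ & $\polylog n$ & $O(\log^3n)$ am.\\
New (Thm.~\ref{thm:arb}) & arboricity $\le\alpha$ & $2\alpha$ & $\poly(\alpha)\log^3n$ & $\poly(\alpha)\log^3n$ am.
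\end{tabular}
\caption{Implicit dynamic colouring algorithms. Amortised bounds are marked ``am.''}\label{tab}
\end{table}

\paragraph{Colouring planar graphs:}
Postle~\cite{Pos19} gave static linear-time and distributed algorithms for the three list colouring problems in Theorem~\ref{thm:planar}. They repeatedly remove deletable subgraphs of constant size, and our extension step does the same in the presence of a precolouring. Both rely on the theory of hyperbolic families~\cite{PT16,PT18,Pos21}. A density inequality with a term for the number of precoloured components appears, for girth five, in~\cite{Pos21}. Dvo\v r\'ak, Lidick\'y, Mohar and Postle~\cite{DLMP} proved that precolourings of far-apart single vertices extend. Gallai trees were used for distributed $2\alpha$-colouring in~\cite{ABBE}. Static four-colouring was recently brought down to near-linear and then linear time~\cite{Inoue1,Inoue2}.

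\paragraph{Other related work:}
Our density test adapts the chain flipping and ball growing of Kopelowitz et al.~\cite{KKPS}. The way it is used resembles expander pruning~\cite{SW}, and the potential is a variant of Hrushovski's predimension~\cite{Hru}. To detect short paths we use the shortcut graphs of Kowalik and Kurowski~\cite{KK}, which are closely related to fraternal augmentations~\cite{NO,DT}.

\section{Preliminaries \& Warm-up}\label{sec:prelim}

We write $e(Y)$ for the number of edges of $G[Y]$ and $e(Y,S)$ for the number of edges between disjoint sets $Y$ and $S$. Thus $m(Y\mid S)=e(Y)+e(Y,S)$, and for $X\subseteq Y$ we have
\begin{equation}\label{eq:add}
m(Y\mid S)=m(X\mid S)+m(Y\setminus X\mid S\cup X).
\end{equation}
We write $c(S)$ for the number of components of $G[S]$. A graph is \emph{$\rho$-sparse} if $e(Y)\le\rho|Y|$ for all $Y$. Its arboricity is then at most $2\rho$. Graphs of arboricity $\alpha$ are $\alpha$-sparse, and by Euler's formula planar graphs of girth at least $g$ are $\frac{g}{g-2}$-sparse.

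\begin{definition}
A set $S\subseteq V$ is \emph{$(\beta,D)$-closed} if
\begin{enumerate}
\item[(C1)] $m(Y\mid S)\le\beta|Y|$ for every $Y\subseteq V\setminus S$, and
\item[(C2)] any two vertices of $S$ at distance at most $D$ in $G$ lie in the same component of $G[S]$.
\end{enumerate}
\end{definition}

Condition (C2) is void for $D=0$. In a $\rho$-sparse graph the empty set is $(\beta,D)$-closed for all $\beta\ge\rho$.

\paragraph{Out-orientations}
Let $G^\gamma$ be the multigraph with $\gamma$ \emph{copies} of each edge of $G$. We use three known deterministic algorithms. Each stores the out-arcs of every vertex explicitly, and each is applied to a dynamic graph of arboricity at most $\alpha$.

\begin{lemma}[\cite{KKPS}; for $G^\gamma$ see {\cite[Section 2]{CR}}]\label{lem:balanced}
Let $\gamma\ge\log n$. An orientation of $G^\gamma$ in which $d^+(u)\le d^+(v)+1$ for every arc $u\to v$ can be maintained with worst-case update time $O(\alpha^2\gamma^3)$.
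\end{lemma}

\begin{lemma}\label{lem:orient}
For constant $\alpha$, an orientation of $G$ with constant out-degree can be maintained
\begin{enumerate}
\item[(a)] with $O(\log^3n)$ worst-case update time {\rm\cite[Theorem 1]{CR}}, or
\item[(b)] with $O(\log\log n)$ amortised time and flips per update, by the algorithm of Brodal and Fagerberg~{\rm\cite{BF}} as analysed in~{\rm\cite{HW}} and {\rm\cite[Theorem 1]{Dhu}}.
\end{enumerate}
\end{lemma}

Part (b) is needed only for the amortised update bound in Theorem~\ref{thm:planar}.

\paragraph{Extending a $2\alpha$-colouring}
A \emph{Gallai tree} is a connected graph in which every block is a clique or an odd cycle. We need two classical facts.

First, for $k\ge3$, a Gallai tree of maximum degree at most $k$ other than $K_{k+1}$ has average degree at most $k-1+2/k$~\cite{Gal}.

Second, let $Q$ be a connected graph with lists satisfying $|L(v)|\ge\deg_Q(v)$. Then $Q$ is $L$-colourable if some vertex has a spare colour, meaning $|L(v)|>\deg_Q(v)$, or if $Q$ is not a Gallai tree~\cite{Bor,ERT}. If all colours come from $\{1,\dots,k\}$, the usual proof finds the colouring in $\poly(k)|V(Q)|$ time. One colours greedily in order of decreasing distance from a vertex with a spare colour, or from a block that is neither a clique nor an odd cycle. Suppose no vertex of that block has a spare colour left. If it has adjacent vertices $u,v$ with $L(u)\not\subseteq L(v)$, then giving $u$ a colour outside $L(v)$ leaves $v$ a spare colour. Otherwise all its lists are equal, and Brooks' theorem applies in linear time~\cite{Sku}.

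\begin{lemma}\label{lem:warmup}
Let $G$ have arboricity at most $\alpha$, where $\alpha\ge2$. Put $k=2\alpha$ and $\eps=1/(8k+12)$, and let $S$ be $(\alpha+\eps,0)$-closed. For every $Y\subseteq V\setminus S$, every $k$-colouring of $G[S]$ extends to $G[S\cup Y]$. Given the edges counted by $m(Y\mid S)$, an extension can be found in $\poly(\alpha)|Y|$ time.
\end{lemma}

\begin{proof}
Take degrees in $G[S\cup Y]$. Call a vertex of $Y$ \emph{low} if its degree is at most $k$, and \emph{high} otherwise. Consider the components of the graph induced by the low vertices. Let $P$ be the union of those that contain a vertex of degree less than $k$ or are not Gallai trees, and let $B$ be the union of the others. By the second fact, every $k$-colouring of $G[S\cup Y]-P$ extends to $P$. We show that $P$ is large.

Put $x=e(Y,S)+\sum_{v\text{ high}}(\deg v-k)$. There are at most $x$ high vertices. An edge leaving $B$ ends in $S$ or at a high vertex, and $\deg v\le(k+1)(\deg v-k)$ for high $v$. So at most $(k+1)x$ edges leave $B$. On the other hand, all vertices of $B$ have degree $k$, and $G$ contains no $K_{k+1}$. By the first fact, at least $(1-2/k)|B|\ge|B|/2$ edges leave $B$. Hence $|Y|-|P|\le(2k+3)x$. Condition (C1) gives
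\[
(k+2\eps)|Y|\ \ge\ 2m(Y\mid S)\ =\ e(Y,S)+\sum_{v\in Y}\deg v\ \ge\ x+k(|Y|-|P|),
\]
so $x\le2\eps|Y|+k|P|$. Therefore $|Y|-|P|\le|Y|/2+k(2k+3)|P|$, and $|P|=\Omega(|Y|/\alpha^2)$.

We find $P$ in $O(\alpha|Y|)$ time, colour $Y\setminus P$ recursively, and then colour $P$. The sizes in the recursion decrease geometrically, which gives the time bound.
\end{proof}

\section{Dynamic Maintenance of Closed Sets}\label{sec:closed}

In this section we maintain a closed set that contains all vertices queried in the current epoch. Updates only maintain orientations. The closed set is built from nothing in each epoch, by following out-arcs.

\subsection{Detecting short paths}

To enforce (C2) we must notice when two vertices of $S$ are close. We cannot search their neighbourhoods, since degrees are unbounded. The next lemma is essentially the construction of~\cite{KK}. We include a proof because we need worst-case bounds.

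\begin{lemma}\label{lem:hubs}
For every constant $D\ge1$ there is a constant $R$ and a deterministic data structure for dynamic planar graphs that defines, for each vertex $v$, a set $W(v)$ of at most $R$ \emph{hubs} such that:
\begin{enumerate}
\item[(i)] if $u$ and $v$ are at distance at most $D$, then $W(u)\cap W(v)\ne\emptyset$;
\item[(ii)] the set $W(v)$, and a walk in $G$ of at most $R$ edges from $v$ to each of its members, can be computed in $O(\log n)$ time.
\end{enumerate}
The update time is $O(\log^{3D+1}n)$ in the worst case, or alternatively $O(\log n\,(\log\log n)^D)$ amortised.
\end{lemma}

\begin{proof}
Let $H_0=G$. For $0\le i<D$, orient $H_i$ using Lemma~\ref{lem:orient}. Let $H_{i+1}$ be the simple graph obtained from $H_i$ by joining every two vertices $u,w$ that are out-neighbours of a common vertex $x$. We call $x$ a \emph{witness} for $uw$.

\emph{Arboricity.} We show by induction that $H_i$ has constant arboricity, and hence constant out-degree $d_i\ge1$. Represent each edge of $G$ by itself. An edge of $H_{i+1}$ that lies in $H_i$ keeps its representation. Any other edge $uw$ is represented by concatenating the walks for $ux$ and $xw$, for one witness $x$. So each edge of $H_i$ is represented by a walk in $G$ with at most $2^i$ edges. Let $p_i$ be the largest number of these walks that have a common inner vertex. An arc is used for at most $d_i-1$ new edges, and a vertex is the witness of at most $d_i^2$ edges. Hence $p_0=0$ and $p_{i+1}\le d_ip_i+d_i^2$, so $p_i$ is bounded by a constant.

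Shorten the walks to paths, and fix $U\subseteq V$. Put each vertex of $U$ into $U'$ independently with probability $1/2$. Call an edge of $H_i[U]$ \emph{good} if its path meets $U'$ exactly in its two ends. This has probability at least $2^{-2^i-1}$, so for some $U'$ at least this fraction of the edges is good. Greedily choose a $1/(2^ip_i+1)$ fraction of the good edges whose paths are internally disjoint. These paths form a subdivision in $G$ of a simple graph on $U'$, so there are at most $3|U|$ of them. Thus $H_i[U]$ has $O(|U|)$ edges, as required.

\emph{Hubs.} Let $W(v)$ consist of the vertices that can be reached from $v$ along a directed path of at most $D$ arcs in one of $H_0,\dots,H_{D-1}$. It contains $v$ and has constant size. Expanding arcs through stored witnesses gives (ii). For (i), let $u\ne v$. Their distance in $H_i$ is at least $1$, at most $D$, and non-increasing in $i$. So for some $i<D$ it is the same in $H_i$ and $H_{i+1}$. On a shortest $u$--$v$ path in $H_i$, no inner vertex has both of its path edges directed away from it, since otherwise $H_{i+1}$ would contain a shortcut. The path is therefore directed from both ends towards one vertex, and this is a common hub.

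\emph{Updates.} We store the edges of each $H_i$ and their witnesses in search trees. We process the levels in order. At each level we compute the net change of the graph and perform deletions before insertions, so every intermediate graph is a subgraph of the old or the new $H_i$. Inserting, deleting or flipping an arc of $H_i$ changes $O(1)$ edges of $H_{i+1}$ and costs $O(\log n)$ time for bookkeeping. So the number of updates grows by a factor $O(\log^3n)$ per level with Lemma~\ref{lem:orient}(a), and by an amortised factor $O(\log\log n)$ with Lemma~\ref{lem:orient}(b).
\end{proof}

\subsection{The algorithm}

Let $G$ be $\rho$-sparse with $\rho\ge1$, and let $0<\eps\le1$. We assume that either $D=0$, in which case we use no hubs and put $R=0$, or $G$ is planar. Set
\[
\eta=\frac{\eps}{8\rho},\qquad \gamma=\Big\lceil\frac4\eps\log_{1+\eta}n\Big\rceil,\qquad b=\lfloor(\rho+\eps)\gamma\rfloor .
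\]
During updates we maintain the hubs and the orientation of $G^\gamma$ from Lemma~\ref{lem:balanced}, which we call the \emph{base orientation}. Queries modify neither. They work on a scratch assignment in which a copy of an edge can be \emph{held} by one of its ends or be \emph{pending}. The \emph{load} $s(v)$ is the number of copies held by $v$. When an epoch starts, $S=\emptyset$ and every copy is held by its tail in the base orientation.

\begin{invariant}\label{inv:held}
Every copy with an end outside $S$ is pending or is held by an end outside $S$. Every pending copy has an end in $S$.
\end{invariant}

\begin{invariant}\label{inv:valid}
If $u,v\notin S$ and $u$ holds a copy of $uv$, then $s(u)\le s(v)+1$.
\end{invariant}

\begin{invariant}\label{inv:load}
Every $v\notin S$ has $s(v)\le b$.
\end{invariant}

A violation of the last invariant exposes a dense set.

\begin{lemma}\label{lem:ball}
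Suppose that Invariant~\ref{inv:valid} holds and that $u\notin S$ has $s(u)\ge b+1$. Then there is a set $X\subseteq V\setminus S$ containing $u$ such that $G[X]$ is connected, $m(X\mid S)\ge(\rho+\eps/2)|X|$, and $X$ has a neighbour in $S$. It can be found in time linear in $|X|$ plus the total load of $X$.
\end{lemma}

\begin{proof}
Let $B_0=\{u\}$. Obtain $B_{i+1}$ from $B_i$ by adding every vertex outside $S$ that is an end of a copy held in $B_i$. Take the first $i$ with $|B_{i+1}|\le(1+\eta)|B_i|$, and put $X=B_{i+1}$. Then $i\le\log_{1+\eta}n\le\eps\gamma/4$. By Invariant~\ref{inv:valid}, every load in $B_i$ is at least $b+1-i\ge(\rho+3\eps/4)\gamma$. Each copy held in $B_i$ belongs to an edge counted by $m(X\mid S)$, so
\[
m(X\mid S)\ \ge\ \frac{\rho+3\eps/4}{1+\eta}\,|X|\ \ge\ (\rho+\eps/2)|X| .
\]
Since $e(X)\le\rho|X|$, some edge joins $X$ to $S$.
\end{proof}

When an epoch starts, Invariants~\ref{inv:held} and~\ref{inv:valid} hold by construction. Invariant~\ref{inv:load} holds as well, because the conclusion of Lemma~\ref{lem:ball} is impossible for $S=\emptyset$.

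We use three subroutines.
\begin{enumerate}
\item \emph{Absorb a vertex $x\notin S$.} Add $x$ to $S$ and mark it \emph{unregistered}. Each copy held by $x$ becomes pending if its other end is outside $S$, and is discarded otherwise. To absorb a set, absorb those of its vertices that are not in $S$, one at a time.

\item \emph{Settle a pending copy.} If both ends are in $S$, discard it. Otherwise give it to its end $u\notin S$. As long as $u$ holds a copy whose other end $u'$ is outside $S$ and has $s(u')<s(u)$, hand that copy to $u'$ and continue with $u'$ in place of $u$. These comparisons use the loads from before the call. In the end only the load of the last vertex has changed, and it has grown by one. If it is now $b+1$, absorb the set $X$ that Lemma~\ref{lem:ball} gives for this vertex.

\item \emph{Register an unregistered vertex $x\in S$.} Remove its mark, and do the following for each $h\in W(x)$. If $h$ has no \emph{owner} in this epoch, make $x$ its owner. If the owner $y$ of $h$ lies in a different component of $G[S]$ than $x$, absorb the vertices on the walks from $x$ to $h$ and from $y$ to $h$.
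\end{enumerate}
The operation $\Include(v)$ does nothing if $v\in S$. Otherwise it absorbs $v$. It then settles and registers, in any order, until no copy is pending and no vertex is unregistered. It terminates, because each vertex is absorbed at most once and creates a finite amount of work.

\begin{lemma}\label{lem:correct}
The subroutines preserve the invariants. When $\Include(v)$ returns, $S$ contains $v$ and is $(\rho+\eps,D)$-closed.
\end{lemma}

\begin{proof}
Absorbing changes no load outside $S$, so it preserves all three invariants, and hence so does registering.

Suppose that settling passes through $u_0,\dots,u_t$. By Invariant~\ref{inv:valid}, the old loads drop by exactly one in each step. So each copy that was handed over is now held by an end whose new load is at most that of the other end. The newly settled copy has an end in $S$ and is unconstrained. It remains to consider the copies that $u_t$ held before. By the stopping rule, their other ends lie in $S$ or have load at least the old load of $u_t$. So Invariant~\ref{inv:valid} holds again. If the load of $u_t$ exceeds $b$, then $u_t$ is absorbed, which restores Invariant~\ref{inv:load}.

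On return nothing is pending. For $Y\subseteq V\setminus S$, all $\gamma\,m(Y\mid S)$ copies of the edges counted by $m(Y\mid S)$ are then held in $Y$. So $\gamma\,m(Y\mid S)\le b|Y|$, which gives (C1). Two vertices of $S$ at distance at most $D$ have a common hub. Both are registered, so both lie in the component of its owner. This gives (C2).
\end{proof}

\begin{lemma}\label{lem:size}
Put $\Lambda=2R(\rho+1)$. After $q$ calls of $\Include$ in an epoch, $|S|\le2(\rho+1+\Lambda)q/\eps$.
\end{lemma}

\begin{proof}
Consider the potential
\[
\Phi(S)=(\rho+\eps/2)|S|-e(S)+\Lambda\,c(S).
\]
It starts at $0$, and $\Phi(S)\ge\eps|S|/2$ because $G$ is $\rho$-sparse. The set $S$ grows in three ways.
\begin{itemize}
\item Absorbing the argument of $\Include$ raises $\Phi$ by at most $\rho+1+\Lambda$.
\item Absorbing a set $X$ from Lemma~\ref{lem:ball} raises $e(S)$ by $m(X\mid S)\ge(\rho+\eps/2)|X|$. It does not raise $c(S)$, since $G[X]$ is connected and has a neighbour in $S$. So $\Phi$ does not increase.
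\item Absorbing two walks to a hub adds at most $2R$ vertices and lowers $c(S)$ by at least one. By the choice of $\Lambda$, again $\Phi$ does not increase.\qedhere
\end{itemize}
\end{proof}

\subsection{Implementing the operations}

All data belonging to an epoch is stored in lazily initialised arrays and in a memory pool, both of which an update resets in constant time. A vertex copies its out-arcs from the base orientation the first time its copies are scanned or changed in the epoch. This takes $O(b)$ time. Until then its load is read from the base orientation.

We also need the edges of $G[S]$. When $x$ is absorbed, we scan its out-arcs in the base orientation and append $x$ to a list at each out-neighbour. An edge between $x$ and an earlier vertex of $S$ then appears among the out-arcs of $x$ or in the list at $x$. So all edges of $G[S]$ are found as they arise, in $O(b|S|)$ total time. We keep the components of $G[S]$ in a union--find structure.

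An absorbed vertex creates at most $b+1$ pending copies. Settling one of them visits $O(b)$ vertices, since the loads decrease along the way, and scans $O(b)$ copies at each. Finding a set $X$ costs $O(b|X|)$, and all of $X$ is then absorbed. Registering a vertex takes $O(\log n)$ time, not counting the absorptions it causes. Since $b\ge\log n$, the total time in an epoch is $O(q+b^3|S|)$.

\subsection{Conclusions}

We have $\gamma,b\le\poly(\rho/\eps)\log n$. Lemmas~\ref{lem:balanced}, \ref{lem:hubs}, \ref{lem:correct} and~\ref{lem:size} now give the following.

\begin{theorem}\label{thm:closed}
Let $G$ be a dynamic $\rho$-sparse graph, where $\rho\ge1$, and let $0<\eps\le1$. In each of the two cases below there is a deterministic data structure that maintains a $(\rho+\eps,D)$-closed set $S$. Every update empties $S$. The operation $\Include(v)$ enlarges $S$ so that it contains $v$, and reports the new vertices and the new edges of $G[S]$.
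\begin{enumerate}
\item[(a)] Let $D=0$. The worst-case update time is $\poly(\rho/\eps)\log^3n$. The first $q$ calls of an epoch take $q\poly(\rho/\eps)\log^3n$ time and leave $|S|=O(q\rho/\eps)$.
\item[(b)] Let $G$ be planar and let $\rho$, $\eps$ and $D$ be constants. The update time is $\log^{O(1)}n$ in the worst case, or alternatively $O(\log^3n)$ amortised. The first $q$ calls of an epoch take $O(q\log^3n)$ time and leave $|S|=O(q)$.
\end{enumerate}
\end{theorem}

\section{Planar Graphs}\label{sec:planar}

Throughout this section $k\in\{3,4,5\}$ is fixed, and $G$ is a static planar graph of girth at least $g=8-k$. We put $\rho=g/(g-2)\le3$. Our aim is to show that whatever prevents a colouring of $S$ from extending is too dense to exist when $S$ is closed.

\subsection{Ideas of Postle and Thomas}

Following Postle~\cite{Pos19}, call a non-empty set $P$ of vertices of a graph $H$ \emph{deletable in $H$} if $H[P]$ is $L$-colourable for all lists $L$ with
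\[
|L(x)|\ge k-|N_H(x)\setminus P|\qquad\text{for every }x\in P .
\]
Every colouring of $H-P$ from lists of size $k$ then extends to $P$. Each component of a deletable set is itself deletable.

\begin{definition}
Let $Y$ and $S$ be disjoint. We say that $Y$ is \emph{stuck on $S$} if no subset of $Y$ is deletable in $G[S\cup Y]$.
\end{definition}

If $Y$ is stuck on $S$ and $T\subseteq Y$, then $Y\setminus T$ is stuck on $S\cup T$, because the ambient graph is the same. We use four published results.

\begin{theorem}[Thomassen~\cite{Tho94,Tho95}; Euler's formula for $k=4$]\label{thm:thomassen}
The graph $G$ is colourable from any lists of size $k$. In particular, a non-empty set that is stuck on $S$ has a neighbour in $S$.
\end{theorem}

\begin{theorem}[Postle {\cite[Section 5.5]{Pos19}}, building on~\cite{PT16,Pos21}]\label{thm:connected}
There is an absolute constant $0<\eps_0\le1$ such that if $G[S]$ is non-empty and connected and $Y$ is stuck on $S$, then $m(Y\mid S)\ge(\rho+\eps_0)|Y|$.
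\end{theorem}

\begin{theorem}[Postle and Thomas~\cite{PT18}]\label{thm:genus}
There is an absolute constant $\kappa$ with the following property. Let $J$ have girth at least $g$ and Euler genus at most $t$, where $t\ge1$, and let $L$ assign a list of size $k$ to each vertex. If $J$ is not $L$-colourable, then it has a subgraph with at most $\kappa t$ vertices that is not $L$-colourable.
\end{theorem}

\begin{theorem}[Lipton and Tarjan~\cite{LT}]\label{thm:separator}
For every $\delta>0$ there is $K$ such that every planar graph $H$ has a set $Z$ of at most $\delta|V(H)|$ vertices for which every component of $H-Z$ has at most $K$ vertices, all of degree at most $K$ in $H$.
\end{theorem}

The degree condition in Theorem~\ref{thm:separator} is obtained by adding to the separator the at most $6|V(H)|/K$ vertices of larger degree.

To use Theorem~\ref{thm:connected} for a disconnected set $S$, we will connect the components of $S$ through the obstruction itself. This is affordable because an obstruction has no long thin parts, which we show first.

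\subsection{Obstructions are thick}

An \emph{obstruction on $S$} is a non-empty set $X\subseteq V\setminus S$ together with lists of size
\[
|L(x)|=\max\{0,\,k-|N_G(x)\cap S|\}\qquad(x\in X)
\]
such that $G[X]$ is not $L$-colourable, but every proper induced subgraph of it is.

\begin{lemma}\label{lem:obs}
Every non-empty set that is stuck on $S$ contains an obstruction on $S$. Every obstruction on $S$ induces a connected graph, is stuck on $S$, and has a neighbour in $S$.
\end{lemma}

\begin{proof}
A non-empty stuck set $Y$ is not deletable in $G[S\cup Y]$. Take lists that show this, shorten them to the sizes above, and pass to a minimal subset that cannot be coloured. This is an obstruction.

An obstruction $X$ is connected by minimality. Suppose that $P\subseteq X$ is deletable in $G[S\cup X]$, and colour $X\setminus P$ from $L$. Each $x\in P$ retains at least $k-|N_G(x)\cap(S\cup X\setminus P)|$ colours, so the colouring extends to $X$. This is a contradiction, so $X$ is stuck on $S$. Theorem~\ref{thm:thomassen} gives the last claim.
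\end{proof}

Call a vertex $x$ of an obstruction $X$ \emph{$r$-deep} if no vertex within distance $r$ of $x$ in $G[X]$ has a neighbour in $S$.

\begin{lemma}\label{lem:thick}
For every $M$ there is an integer $r\ge1$ such that, in every obstruction $X$, every $r$-deep vertex has at least $Mr$ vertices within distance $r$ in $G[X]$.
\end{lemma}

\begin{proof}
Fix a graph $F$ of girth at least $g$ that is not $k$-colourable but becomes so when any vertex is deleted. Such a graph exists by~\cite{Erd}; for $k=5$ take $K_6$. Let $t\ge1$ be an upper bound on its Euler genus.

Let $x$ be $r$-deep, and let $A_j$ be the set of vertices at distance $j$ from $x$ in $G[X]$. By Lemma~\ref{lem:obs}, the sets $A_0,\dots,A_r$ are non-empty. Fix $j$ with $1\le j\le r$, and put $a=|A_j|$ and $Y=A_0\cup\dots\cup A_{j-1}$. All vertices of $Y\cup A_j$ have lists of size $k$, and all neighbours of $Y$ in $X\setminus Y$ lie in $A_j$. We claim that
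\begin{equation}\label{eq:thick}
j\le|Y|\le\kappa t\,a\,k^{a}.
\end{equation}
The first inequality is clear.

Let $\psi$ give each $u\in A_j$ a colour from $L(u)$. Say that $\psi$ \emph{extends to} $Y'\subseteq Y$ if $G[Y']$ has an $L$-colouring in which no vertex has the colour $\psi(u)$ of a neighbour $u\in A_j$. Suppose that $\psi$ does not extend to $Y$. Form a graph $J$ from $G[Y\cup A_j]$ by deleting the edges inside $A_j$ and attaching a separate copy of $F$ at each $u\in A_j$, identifying one vertex of the copy with $u$. Then $J$ has girth at least $g$ and Euler genus at most $ta$. Take new colours $1',\dots,k'$. Give each new vertex the list $\{1',\dots,k'\}$, give each $u\in A_j$ the list $\{\psi(u),1',\dots,(k-1)'\}$, and keep the lists on $Y$. By the choice of $F$, the copy at $u$ can be coloured, and only with $u$ receiving $\psi(u)$. So $J$ is not colourable, and by Theorem~\ref{thm:genus} neither is some subgraph with at most $\kappa ta$ vertices. Let $Y_\psi$ be the set of vertices of $Y$ in this subgraph. Then $\psi$ does not extend to $Y_\psi$.

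We now show that the sets $Y_\psi$ cover $Y$. Let $y\in Y$. Take an $L$-colouring of $G[X]-y$, and let $\psi$ be its restriction to $A_j$. If $\psi$ extended to $Y$, we could recolour $Y$ and obtain an $L$-colouring of $G[X]$. So $Y_\psi$ is defined. Since $\psi$ extends to $Y\setminus\{y\}$ but not to $Y_\psi$, we have $y\in Y_\psi$. There are $k^a$ choices of $\psi$, and \eqref{eq:thick} follows.

By \eqref{eq:thick} there is an integer $j_0\ge1$, depending only on $M$ and $k$, such that $|A_j|\ge2M$ whenever $j_0<j\le r$. Taking $r=2j_0$ proves the lemma.
\end{proof}

\subsection{Many precoloured components}

We put $\eps=\eps_0/4$ for the rest of the section.

\begin{lemma}\label{lem:oneobs}
There is a constant $\lambda$ such that if an obstruction $X$ on $S$ has neighbours in exactly $c$ components of $G[S]$, then $m(X\mid S)\ge(\rho+2\eps)|X|-\lambda(c-1)$.
\end{lemma}

\begin{proof}
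Take $r$ from Lemma~\ref{lem:thick} for $M=40/\eps_0$, and put $\lambda=16r$. Deleting from $S$ the components that have no neighbour in $X$ changes nothing, so assume there are none. Then $G'=G[S\cup X]$ is connected and $c=c(S)\ge1$.

Let $N$ be a maximal set of $r$-deep vertices whose pairwise distances in $G[X]$ exceed $2r$. The balls of radius $r$ around them are disjoint, so $|N|\le|X|/(Mr)$. Every vertex of $X$ is within distance $2r$ of $S\cup N$ in $G'$. Indeed, an $r$-deep vertex is within distance $2r$ of $N$, and any other vertex is within distance $r+1$ of $S$.

Start with $T=N$. As long as $G[S\cup T]$ is disconnected, assign each vertex of $G'$ to a nearest component of $G[S\cup T]$. Some edge of $G'$ has its ends assigned to different components. Through this edge, the two components are joined by a walk with at most $4r$ vertices outside $S\cup T$. Add these vertices to $T$. After at most $c+|N|-1$ steps the graph $G[S\cup T]$ is connected, and
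\[
|T|\le|N|+4r(c+|N|-1)\le5|X|/M+4r(c-1).
\]
By Lemma~\ref{lem:obs}, the set $X\setminus T$ is stuck on $S\cup T$. Theorem~\ref{thm:connected} and $\rho+\eps_0\le4$ give
\begin{align*}
m(X\mid S)\ \ge\ m(X\setminus T\mid S\cup T)\ &\ge\ (\rho+\eps_0)|X|-4|T|\\
&\ge\ (\rho+\eps_0-20/M)|X|-16r(c-1).
\end{align*}
Since $\eps_0-20/M=2\eps$, this is the claim.
\end{proof}

\begin{lemma}\label{lem:many}
If $S\neq\emptyset$ and $Y$ is stuck on $S$, then
\[
m(Y\mid S)\ \ge\ (\rho+2\eps)|Y|-\lambda\,(c(S)-1).
\]
\end{lemma}

\begin{proof}
We use induction on $|Y|$; the case $Y=\emptyset$ is trivial. By Lemma~\ref{lem:obs}, $Y$ contains an obstruction $X$ on $S$, which is connected and has neighbours in $c\ge1$ components of $G[S]$. Then $c(S\cup X)=c(S)-c+1$, and $Y\setminus X$ is stuck on $S\cup X$. In \eqref{eq:add}, bound the first term by Lemma~\ref{lem:oneobs} and the second by induction. The losses add up to $\lambda(c-1)+\lambda(c(S)-c)=\lambda(c(S)-1)$.
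\end{proof}

\subsection{Locating deletable sets}

Let $D$ be a positive even integer with $D\ge6\lambda/\eps$. Put $\delta=\eps/(3\lambda+12)$, and take $K$ from Theorem~\ref{thm:separator}. For $Y\subseteq V\setminus S$, a \emph{pocket of $Y$} is a set $P\subseteq Y$ such that $G[P]$ is connected, $|P|\le K$, every vertex of $P$ has at most $K$ neighbours in $Y$, and $P$ is deletable in $G[S\cup Y]$.

\begin{lemma}\label{lem:pocket}
If $S$ is $(\rho+\eps,D)$-closed, then every non-empty set $Y\subseteq V\setminus S$ has a pocket.
\end{lemma}

\begin{proof}
A pocket of a component of $G[Y]$ is a pocket of $Y$, so assume that $G[Y]$ is connected. Let $S'$ be the union of the components of $G[S]$ that have a neighbour in $Y$, and put $c=c(S')$. We first show that
\begin{equation}\label{eq:few}
c-1\le2|Y|/D .
\end{equation}
We may assume $c\ge2$. Let $A$ be one of the $c$ components, and take a path in $G[Y]$ from a neighbour of $A$ to a neighbour of another component. By (C2) it has at least $D$ vertices. So at least $D/2$ vertices of $Y$ lie within distance $D/2$ of $A$. By (C2) again, no vertex is that close to two components. Hence $cD/2\le|Y|$, which gives \eqref{eq:few}.

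Suppose that $Y$ has no pocket, and let $Z\subseteq Y$ be given by Theorem~\ref{thm:separator} for $G[Y]$. If a subset of $Y\setminus Z$ were deletable in $G[S'\cup Y]$, then each of its components would be a pocket. So $Y\setminus Z$ is stuck on $S'\cup Z$. As $Y\setminus Z$ is non-empty, so is $S'\cup Z$, by Theorem~\ref{thm:thomassen}. Moreover $c(S'\cup Z)\le c+\delta|Y|$. Lemma~\ref{lem:many} and \eqref{eq:few} give
\begin{align*}
m(Y\mid S)\ \ge\ m(Y\setminus Z\mid S'\cup Z)\ &\ge\ (\rho+2\eps)(1-\delta)|Y|-\lambda(\delta+2/D)|Y|\\
&\ge\ \big(\rho+2\eps-(\lambda+4)\delta-2\lambda/D\big)|Y|\ \ge\ (\rho+4\eps/3)|Y| .
\end{align*}
This contradicts (C1).
\end{proof}

\subsection{Conclusion}

We can now prove Theorem~\ref{thm:extend}, which in the terminology of this section reads as follows.

\begin{theoremS}[Theorem~\ref{thm:extend}]
Let $S$ be $(\rho+\eps,D)$-closed and let $Y\subseteq V\setminus S$. Every colouring of $G[S]$ from lists of size $k$ extends to $G[S\cup Y]$. Given the edges counted by $m(Y\mid S)$, an extension can be found in $O(|Y|)$ time.
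\end{theoremS}

\begin{proof}
Remove a pocket from $Y$, then a pocket of what remains, and so on. By Lemma~\ref{lem:pocket}, this continues until nothing is left. Then colour the pockets in reverse order of removal. At its turn, each pocket is deletable in the graph induced by itself and the coloured vertices, so it can be coloured by exhaustive search.

For the running time, note that the input has size $O(|Y|)$ by (C1). We keep doubly linked adjacency lists for the remaining part $Y'$ of $Y$, and for each vertex its numbers of neighbours in $Y'$ and in $S$. A vertex lies in $O(1)$ connected sets of at most $K$ vertices of degree at most $K$ in $G[Y']$, and these can be listed in constant time. Deletability of such a set can be tested in constant time, since up to renaming colours there are $O(1)$ list assignments to try.

We keep a work list, initially $Y$, that meets every pocket of $Y'$. In each step we take a vertex $y$ off the list. If $y$ is still in $Y'$ and lies in a pocket $P$, we remove $P$ from $Y'$ and put its at most $K^2$ remaining neighbours on the list. Any pocket created by the removal contains one of these neighbours, and $y$ is gone, so the list still meets every pocket. There are $O(|Y|)$ steps, each of constant time. Colouring the pockets reads each edge $O(1)$ times and otherwise takes constant time per pocket.
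\end{proof}

\section{Dynamic Colouring}\label{sec:colouring}

It remains to combine the closed sets of Section~\ref{sec:closed} with the two extension results.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Take $\rho$, $\eps$ and $D$ from Theorem~\ref{thm:extend}, and run the data structure of Theorem~\ref{thm:closed}(b). We maintain a proper list colouring of $G[S]$, which is discarded together with $S$ at each update.

On a query for $v$, let $S_0$ be the current set, and call $\Include(v)$. It reports $Y=S\setminus S_0$ and the edges counted by $m(Y\mid S_0)$. The set $S_0$ is closed, so Theorem~\ref{thm:extend} extends its colouring to $S$ in $O(|Y|)$ time. We return the colour of $v$.

No colour changes during an epoch. At the end of the epoch $S$ is closed, so Theorem~\ref{thm:extend} with $Y=V\setminus S$ shows that all answers agree with a proper list colouring of $G$. The extension steps for the first $q$ queries take $O(q+|S|)=O(q)$ time in total. The remaining time bounds are those of Theorem~\ref{thm:closed}(b).
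\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Use the same algorithm with $\rho=\alpha$, $\eps=1/(16\alpha+12)$ and $D=0$. Theorem~\ref{thm:closed}(a) maintains the closed set, and Lemma~\ref{lem:warmup} extends the colouring.
\end{proof}

We leave two questions open. The first is whether the query bound in Theorem~\ref{thm:planar} can be made worst-case. The difficulty is that joining two components of $S$ may bring them close to a third, and so on.

The second is whether four colours are possible for ordinary colouring. Closed sets cannot achieve this. The cube of a path is planar and has a unique $4$-colouring up to renaming. So if every $4$-colouring of $G[S]$ extends, then $G[S]$ is connected, and two queries can force $|S|=\Omega(n)$. An algorithm with four colours would have to choose its colours with distant vertices in mind.

\end{document}
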